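\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{claim}{Claim}
\newtheorem{question}{Question}
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}[cor]{Lemma}
\theoremstyle{remark}
\newtheorem{defn}[cor]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\dis}{\operatorname{dis}}
\newcommand{\dgw}[1]{d_{\operatorname{GW}#1}}

\begin{document}

\title{The Gromov-Wasserstein distance between spheres via Fubini's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Gromov-Wasserstein distance compares metric measure spaces through a non-convex optimization over couplings, and its exact value is rarely known. Arya, Auddy, Clark, Lim, M\'emoli and Packer computed the variant $\dgw{4,2}$ for every pair of Euclidean unit spheres by proving that the equatorial coupling is optimal.

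We give a short, self-contained proof of their theorem. The key step is to integrate $|\langle u,Ay\rangle|$, for a matrix $A$, over a product of two spheres in both orders. The Cauchy-Schwarz inequality then yields both the optimality of the coupling and the value of the distance. The proof uses no singular value decomposition, disintegration or symmetrization, and its equality cases identify all optimal couplings.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Two shapes that do not lie in a common space can still be compared through their internal distances. The Gromov-Hausdorff distance does so by matching points and recording the worst discrepancy between matched distances. When the shapes carry probability measures, one can match them by a coupling and average the discrepancy instead. This leads to M\'emoli's Gromov-Wasserstein distance \cite{Mem}.

Arya et al.\ \cite{AAC} study the following version of it. For metric measure spaces $(X,d_X,\mu_X)$ and $(Y,d_Y,\mu_Y)$, let $\Mcal(\mu_X,\mu_Y)$ be the set of couplings, that is, of probability measures on $X\times Y$ with marginals $\mu_X$ and $\mu_Y$. For $p,q\in[1,\infty)$, set
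\[
\dis_{p,q}(\gamma):=\left(\iint\big|d_X^q(x,x')-d_Y^q(y,y')\big|^{p/q}\,\gamma(dx\times dy)\,\gamma(dx'\times dy')\right)^{1/p}
\]
and
\[
\dgw{p,q}(X,Y):=\frac12\inf_{\gamma\in\Mcal(\mu_X,\mu_Y)}\dis_{p,q}(\gamma).
\]

Since this problem is not convex, numerical solvers may stop at local minima, and examples with a known answer are valuable as tests. The main theorem of \cite{AAC} supplies infinitely many; see \cite[Appendix E.4]{LY} for a recent use. Write $\Sp^k_E$ for the unit sphere of $\R^{k+1}$ with the Euclidean distance and the uniform probability measure $\mu_k$. For $n\ge m$, the \emph{equatorial coupling} $\gamma_{m,n}$ pairs a point of $\Sp^n$ with the normalized vector of its first $m+1$ coordinates (Definition~\ref{def:eq}).

\begin{thm}[Main Theorem; {\cite[Theorem 1]{AAC}}]\label{thm:main}
For all integers $n\ge m\ge0$, the coupling $\gamma_{m,n}$ minimizes $\dis_{4,2}$ over $\Mcal(\mu_m,\mu_n)$, and
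\[
\dgw{4,2}(\Sp^m_E,\Sp^n_E)=\frac12\dis_{4,2}(\gamma_{m,n})
=\frac1{\sqrt2}\left[\frac1{m+1}+\frac1{n+1}-\frac{2\,c_{m,n}^2}{m+1}\right]^{1/4},
\]
where
\[
c_{m,n}:=\frac{\Gamma\left(\frac{m+2}2\right)\Gamma\left(\frac{n+1}2\right)}{\Gamma\left(\frac{m+1}2\right)\Gamma\left(\frac{n+2}2\right)}.
\]
\end{thm}

For instance, $c_{1,2}=\pi/4$, which gives $\dgw{4,2}(\Sp^1_E,\Sp^2_E)\approx0.482$. The purpose of this note is to give a simpler proof of Theorem~\ref{thm:main}.

\subsubsection*{The idea of the proof and related work}
As in \cite{AAC}, we begin by expanding the square in $\dis_{4,2}$. This leaves the task of maximizing the Frobenius norm of $M=\int xy^\top d\gamma$. Our solution is the chain
\[
\|M\|_\F^2\;\le\;\int_{\Sp^n}\|My\|\,\mu_n(dy)\;=\;c_{m,n}\int_{\Sp^m}\|M^\top u\|\,\mu_m(du)\;\le\;\frac{c_{m,n}}{\sqrt{m+1}}\,\|M\|_\F .
\]
Both inequalities are Cauchy-Schwarz, and the equality is Fubini's theorem. The reason for passing to the smaller sphere is that, for the equatorial coupling with $n>m$, the function $\|M^\top u\|$ is constant while $\|My\|$ is not. Cauchy-Schwarz is therefore sharp on $\Sp^m$, although it would not be on $\Sp^n$.

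Two earlier arguments are closest to ours.

\begin{itemize}
\item The proof in \cite[Section 2.3]{AAC} first makes $M$ diagonal by a singular value decomposition. It then disintegrates the coupling according to the length of the projection of $y$ to $\R^{m+1}$, identifies the conditional laws of $y$ by symmetry, and applies Cauchy-Schwarz within and across the fibers. A Beta distribution gives the constant, and a separate lemma computes the distortion of $\gamma_{m,n}$ entry by entry. From this proof we keep only the reduction to $\|M\|_\F$.

\item In earlier work on Grothendieck's inequality, Bri\"et, Buhrman and Toner \cite[Lemma 5]{BBT} showed that the equatorial map maximizes $\|\int f(y)y^\top\mu_n(dy)\|_\F$ among all maps $f:\Sp^n\to\Sp^m$. The case $m=0$ goes back to Grothendieck \cite{Gro}. They do not consider Gromov-Wasserstein distances, but their argument adapts to couplings and gives the shortest previous route to Theorem~\ref{thm:main} that we know. It takes a singular value decomposition, optimizes $f(y)$ pointwise, equalizes the singular values by averaging over permutations and using Jensen's inequality, and then computes the mean length of a projection. The first inequality in our chain is their pointwise step, written without coordinates.
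\end{itemize}

Our contribution is the use of the middle equality (Lemma~\ref{lem:swap}). It removes the singular value decomposition from both arguments, the disintegration from the first and the symmetrization from the second. It also gives the mean length of a projection with no further computation. The equality itself is an immediate consequence of the classical formula for a Euclidean norm as an average of absolute values of linear forms, and we claim no novelty for it as a statement.

\subsubsection*{Other related work}
The matrix $M$ is a standard tool for Gromov-Wasserstein problems with inner product or squared Euclidean costs, as is the linearization of its squared norm; see \cite{Vay,DDS,ZGMS}. For spheres with the \emph{geodesic} distance and $n\ge m\ge1$, Nguyen \cite{Ngu} recently proved by polarization that the equatorial coupling is optimal for $(p,q)=(2,1)$. The Gromov-Hausdorff distance between spheres is studied in \cite{LMS}. Our proof relies on none of the papers cited.

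\subsection*{Organization of the Paper}
Section~\ref{sec:notation} fixes notation. Section~\ref{sec:spheres} contains the whole proof of Theorem~\ref{thm:main}, and ends with a corollary that describes all optimal couplings. Section~\ref{sec:disc} comments on the scope of the method. The corollary, which is not needed for the theorem, is proved in Appendix~\ref{app}.

\subsection{Notation and Terminology}\label{sec:notation}
All measures are Borel. Vectors are columns, with Euclidean inner product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|$. For matrices of equal size, $\langle A,B\rangle_\F:=\sum_{i,j}A_{ij}B_{ij}$, and $\|\cdot\|_\F$ is the associated norm. The measure $\mu_0$ gives mass $1/2$ to each point of $\Sp^0=\{-1,1\}$. Integers $n\ge m\ge0$ are fixed throughout.

In polar coordinates, a standard Gaussian vector $g$ in $\R^{k+1}$ has direction $g/\|g\|$ of law $\mu_k$. Its length $\|g\|$ is independent of the direction and has density proportional to $t^ke^{-t^2/2}$ on $(0,\infty)$.

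\section{The $(4,2)$-Gromov-Wasserstein Distance Between Spheres}\label{sec:spheres}

\subsection{The Equatorial Coupling}

\begin{defn}[Equatorial map and coupling, \cite{AAC}]\label{def:eq}
Let $P$ be the $(m+1)\times(n+1)$ matrix with $Py=(y_1,\dots,y_{m+1})^\top$. The \emph{equatorial map} $e_{n,m}:\Sp^n\to\Sp^m$ sends $y$ to $Py/\|Py\|$ if $Py\ne0$, and to some fixed point of $\Sp^m$ otherwise. The \emph{equatorial coupling} is the pushforward $\gamma_{m,n}:=(e_{n,m},\mathrm{id})_\#\mu_n$.
\end{defn}

\begin{claim}\label{claim}
We have $Py\neq0$ for $\mu_n$-almost every $y$, and $\gamma_{m,n}\in\Mcal(\mu_m,\mu_n)$.
\end{claim}

\begin{proof}
If $g$ is a standard Gaussian vector in $\R^{n+1}$, then $Pg$ is one in $\R^{m+1}$. So $Pg\ne0$ almost surely, and $e_{n,m}(g/\|g\|)=Pg/\|Pg\|$ has law $\mu_m$.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:main}}

\subsubsection{Preliminaries}
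We use two classical averages. For $k\ge0$ and $v\in\R^{k+1}$,
\begin{align}
\int_{\Sp^k}\langle v,z\rangle^2\,\mu_k(dz)&=\frac{\|v\|^2}{k+1},\label{eq:second}\\
\int_{\Sp^k}|\langle v,z\rangle|\,\mu_k(dz)&=a_k\|v\|,\qquad\text{where }
a_k:=\frac{\Gamma\left(\frac{k+1}2\right)}{\sqrt\pi\,\Gamma\left(\frac{k+2}2\right)}.\label{eq:first}
\end{align}
By scaling and orthogonal invariance, it is enough to check them when $\langle v,z\rangle=z_1$. The first holds because $z_1^2,\dots,z_{k+1}^2$ have equal means and sum to $1$. The second follows from polar coordinates, which give $\sqrt{2/\pi}=\EE|g_1|=\EE\|g\|\cdot\int|z_1|\,\mu_k(dz)$ and $\EE\|g\|=\sqrt2\,\Gamma(\frac{k+2}2)/\Gamma(\frac{k+1}2)$. Note that $c_{m,n}=a_n/a_m$.

For $\gamma\in\Mcal(\mu_m,\mu_n)$, put $M_\gamma:=\int xy^\top\,\gamma(dx\times dy)$. By linearity, every $(m+1)\times(n+1)$ matrix $A$ satisfies
\begin{equation}\label{eq:pairing}
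\langle M_\gamma,A\rangle_\F=\int\langle x,Ay\rangle\,\gamma(dx\times dy).
\end{equation}
For unit vectors we have $\|x-x'\|^2=2-2\langle x,x'\rangle$, and so
\[
\tfrac14\big(\|x-x'\|^2-\|y-y'\|^2\big)^2
=\langle x,x'\rangle^2+\langle y,y'\rangle^2-2\big\langle xy^\top,x'(y')^\top\big\rangle_\F .
\]
Integrating against $\gamma\otimes\gamma$ and using \eqref{eq:second} gives
\begin{equation}\label{eq:dis}
\frac14\dis_{4,2}(\gamma)^4=\frac1{m+1}+\frac1{n+1}-2\|M_\gamma\|_\F^2 .
\end{equation}

\subsubsection{A change in the order of integration}

\begin{lem}\label{lem:swap}
Every $(m+1)\times(n+1)$ matrix $A$ satisfies
\[
\int_{\Sp^n}\|Ay\|\,\mu_n(dy)=c_{m,n}\int_{\Sp^m}\|A^\top u\|\,\mu_m(du).
\]
\end{lem}

\begin{proof}
Integrate $|\langle u,Ay\rangle|=|\langle A^\top u,y\rangle|$ against $\mu_m(du)\,\mu_n(dy)$. By \eqref{eq:first}, integrating first in $u$ gives $a_m\int\|Ay\|\,\mu_n(dy)$, and integrating first in $y$ gives $a_n\int\|A^\top u\|\,\mu_m(du)$.
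\end{proof}

\subsubsection{The conclusion of the proof}
Let $\gamma\in\Mcal(\mu_m,\mu_n)$, and write $M=M_\gamma$ and $c=c_{m,n}$. Then
\begin{equation}\label{eq:chain}
\begin{aligned}
\|M\|_\F^2&=\int\langle x,My\rangle\,\gamma(dx\times dy)
&&\text{by \eqref{eq:pairing}}\\
&\le\int\|My\|\,\mu_n(dy)
&&\text{since $\|x\|=1$}\\
&=c\int\|M^\top u\|\,\mu_m(du)
&&\text{by Lemma~\ref{lem:swap}}\\
&\le c\left(\int\|M^\top u\|^2\,\mu_m(du)\right)^{1/2}
&&\text{by Cauchy-Schwarz}\\
&=\frac{c}{\sqrt{m+1}}\,\|M\|_\F
&&\text{by \eqref{eq:second} for each column of $M$.}
\end{aligned}
\end{equation}
Hence $\|M_\gamma\|_\F\le c/\sqrt{m+1}$ for every coupling $\gamma$.

The equatorial coupling attains this bound. Indeed, $\|P\|_\F=\sqrt{m+1}$, and $\|P^\top u\|=1$ on $\Sp^m$, so Cauchy-Schwarz, \eqref{eq:pairing} and Lemma~\ref{lem:swap} give
\[
\sqrt{m+1}\,\|M_{\gamma_{m,n}}\|_\F\ \ge\ \langle M_{\gamma_{m,n}},P\rangle_\F
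=\int\langle e_{n,m}(y),Py\rangle\,\mu_n(dy)=\int\|Py\|\,\mu_n(dy)=c.
\]
Thus $\gamma_{m,n}$ maximizes $\|M_\gamma\|_\F^2$, and the maximum is $c^2/(m+1)$. By \eqref{eq:dis}, it minimizes $\dis_{4,2}$, and $\frac12\dis_{4,2}(\gamma_{m,n})$ has the value stated in Theorem~\ref{thm:main}. \qed

\subsection{The Cases of Equality}
The chain \eqref{eq:chain} never uses the first marginal of $\gamma$, since $\mu_m$ enters it only through Lemma~\ref{lem:swap}. Together with the equality cases of its two inequalities, this gives the following complement to the theorem, proved in Appendix~\ref{app}.

\begin{cor}\label{cor}
Let $\gamma$ be any probability measure on $\Sp^m\times\Sp^n$ with second marginal $\mu_n$. Then $\dis_{4,2}(\gamma)\ge\dis_{4,2}(\gamma_{m,n})$. Equality holds if and only if $\gamma=(e_{n,m}\circ Q,\mathrm{id})_\#\mu_n$ for some $Q\in O(n+1)$.
\end{cor}

\section{Conclusions and Perspectives}\label{sec:disc}

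Theorem~\ref{thm:main} follows from two moments of a single coordinate on the sphere, Fubini's theorem and the Cauchy-Schwarz inequality. The proof also accounts for the four Gamma factors in the formula: they form the ratio of the means of $|z_1|$ on the two spheres.

\subsection*{A question}
The choice $(p,q)=(4,2)$ enters through \eqref{eq:dis}, which makes the distortion a function of $M_\gamma$ alone. Our argument does not address other exponents. In view of the geodesic result of \cite{Ngu}, the following case of \cite[Question 2]{AAC} seems a natural next step.

\begin{question}
Does $\gamma_{m,n}$ also attain $\dgw{2,1}(\Sp^m_E,\Sp^n_E)$?
\end{question}

\appendix

\section{Proof of Corollary~\ref{cor}}\label{app}

Define $M=M_\gamma$ as before. The $(m+1)\times(m+1)$ matrix $S:=\int xx^\top\,\gamma(dx\times dy)$ has trace $1$, so by Cauchy-Schwarz
\[
\iint\langle x,x'\rangle^2\,\gamma(dx\times dy)\,\gamma(dx'\times dy')=\|S\|_\F^2\ge\frac1{m+1}.
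\]
Therefore \eqref{eq:dis} holds with ``$\ge$'' in place of ``$=$''. Since \eqref{eq:chain} still applies, we obtain $\dis_{4,2}(\gamma)\ge\dis_{4,2}(\gamma_{m,n})$.

Suppose that equality holds. Then $\|M\|_\F=c_{m,n}/\sqrt{m+1}>0$, and both inequalities in \eqref{eq:chain} are equalities. The second one forces the continuous function $\|M^\top u\|$ to equal a constant $\lambda>0$ on $\Sp^m$. Hence $M^\top/\lambda$ is a linear isometry, that is, the rows of $M/\lambda$ are orthonormal. Completing them to an orthonormal basis of $\R^{n+1}$ gives $Q\in O(n+1)$ with $M=\lambda PQ$. Equality in the first inequality now says that $\langle x,PQy\rangle=\|PQy\|$ for $\gamma$-almost every $(x,y)$. By Claim~\ref{claim} and the invariance of $\mu_n$, we have $PQy\ne0$ almost everywhere. So $x=e_{n,m}(Qy)$ almost everywhere, which means that $\gamma=(e_{n,m}\circ Q,\mathrm{id})_\#\mu_n$.

Conversely, a measure of this form is the image of $\gamma_{m,n}$ under $(x,y)\mapsto(x,Q^{-1}y)$. It therefore has the same marginals and the same distortion as $\gamma_{m,n}$. \qed

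\end{document}
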